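\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Syl}{Syl}
\newcommand{\F}{\mathbf F}
\newcommand{\C}{\mathrm C}
\numberwithin{equation}{section}

\title[Fixed points and solubility of skew braces]{Counting fixed points and multiplicative solubility of finite skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T25; Secondary 20D10, 20D20}
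\keywords{Finite skew brace, soluble group, nilpotent derived subgroup, real element, fixed point}

\begin{document}

\begin{abstract}
We give a short proof of Damele's theorem that a finite skew brace with
nilpotent additive derived subgroup has soluble multiplicative group. The
proof counts the fixed points of one real $3$-element in two ways. Beyond
textbook group theory, it needs only Guralnick's list of the subgroups of
prime-power index in simple groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A \emph{skew brace} is a set $B$ with two group structures, the
\emph{additive} group $(B,+)$ and the \emph{multiplicative} group
$(B,\cdot)$, linked by the identity
\[
 a\cdot(b+c)=a\cdot b-a+a\cdot c .
\]
The notion is due to Guarnieri and Vendramin~\cite{GV} and extends the braces
of Rump~\cite{Rump}. All groups and skew braces below are finite.

The multiplicative group is soluble when the additive group is
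abelian~\cite{ESS} or, more generally, nilpotent~\cite{Byott2015,SV}. Byott
conjectured that solubility of the additive group would be enough, and he
described the minimal counterexamples~\cite{Byott2024}. The conjecture has
since been refuted by Di Matteo, Ferrara and Trombetti (see the account
in~\cite[Section~1]{Damele}). On the positive side, Damele proved the
following.

\begin{maintheorem}[{\cite{Damele}}]\label{thm:A}
A finite skew brace $B$ for which $(B,+)'$ is nilpotent has soluble
multiplicative group.
\end{maintheorem}

Damele starts from Byott's description, by which the multiplicative group of
a minimal counterexample has a quotient $\GL_3(2)\wr T$. He notes that the
additive Sylow $3$- and $7$-subgroups are normal, and obtains a contradiction
from the action of an element of order $3$ on a Sylow $7$-subgroup of the
quotient. We keep this plan. His way of carrying it out is to construct
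determinant characters, compare them on the two groups of a skew brace of
prime-power order, and make them descend to the quotient. This uses left
nilpotency of such skew braces and a theorem on normalisers of subbraces.

We replace that construction by a parity count. Let $P$ and $Q$ be the
additive Sylow $7$- and $3$-subgroups. We choose $t\in Q$ conjugate to its
inverse in $(B,\cdot)$, and let $f$ be the number of cosets of $Q$ in $P+Q$
that it fixes. Computed additively, $|P|/f$ is a square. Computed
multiplicatively, it is $7$ times a square. The element $t$ is not required
to normalise any multiplicative Sylow $7$-subgroup, and the group $T$ plays
no role.

The count works for $\PSL_2(p)$, with $p$ any prime congruent to $1$ modulo
$3$, just as it does for $\GL_3(2)\simeq\PSL_2(7)$. We therefore need only a
weak form of Byott's theorem, and we prove it directly. As in~\cite{Byott2024},
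and hence in~\cite{Damele}, the classification of finite simple groups enters
through a theorem of Guralnick~\cite{Guralnick}.

Section~\ref{sec:prelim} proves the weak form of Byott's theorem and deduces
Theorem~\ref{thm:A} from an obstruction. Section~\ref{sec:lemmas} contains
three elementary lemmas on groups, and Section~\ref{sec:obstruction} proves
the obstruction.

\section{Preliminaries and reduction}\label{sec:prelim}

\subsection{Skew braces}
Put $\lambda_a(b)=-a+a\cdot b$. Then $a\mapsto\lambda_a$ is a homomorphism
$(B,\cdot)\to\Aut(B,+)$; see~\cite{GV}. A \emph{left ideal} is an additive
subgroup $I$ invariant under every $\lambda_a$. For example, each
characteristic subgroup of $(B,+)$ is a left ideal. Since
$a\cdot b=a+\lambda_a(b)$, a left ideal is a \emph{subbrace}, that is, a
subgroup for both operations. Its left cosets for the two operations agree,
and $(B,\cdot)$ permutes them by left multiplication:
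\begin{equation}\label{eq:cosets}
 b\cdot I=b+I,\qquad a\cdot(b+I)=a+\lambda_a(b)+I\qquad(a,b\in B).
\end{equation}

\subsection{A weak form of Byott's reduction}\label{subsec:reduction}
We use the soluble case of Guralnick's theorem.

\begin{theorem}[{\cite[Theorem~1]{Guralnick}}]\label{thm:Guralnick}
Let $S$ be a soluble subgroup of prime-power index $k$ in a non-abelian
simple group $L$. Then, up to isomorphism, one of the following holds.
\begin{enumerate}
\item[(a)] $L=\PSL_2(q)$ with $q\geq4$, the subgroup $S$ is the stabiliser of
a point of the projective line, and $k=q+1$.
\item[(b)] $L=\PSL_3(2)$ or $\PSL_3(3)$, the subgroup $S$ is the stabiliser of
a point or a line of the projective plane, and $k=7$ or $13$ respectively.
\end{enumerate}
\end{theorem}

The entry $A_4<A_5$ of Guralnick's list is case (a) with $q=4$, and in the
entries omitted here $S$ is insoluble. The only group that occurs twice above
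is $\PSL_2(7)\simeq\PSL_3(2)$, with $k=8$ and $k=7$. So $L$ and the prime
dividing $k$ determine both the case and $k$.

The next proposition is contained in~\cite[Theorem~3.2]{Byott2024}, which
gives $p=7$, and a reader who accepts that theorem may skip the proof. The
passage to an irreducible affine group and the appeal to
Theorem~\ref{thm:Guralnick} follow Byott. A count of fixed points then takes
the place of his Clifford-theoretic estimates.

\begin{proposition}\label{prop:reduction}
Let $B$ be a skew brace with $(B,+)$ soluble and $G=(B,\cdot)$ insoluble, in
which all proper subbraces have soluble multiplicative group. Then
$(B,+)/(B,+)'$ is a $2$-group. Moreover, $G$ has normal subgroups $R\leq K$
such that $R$ is soluble and $K/R\simeq\PSL_2(p)^r$, for some $r\geq1$ and
some prime $p\equiv1\pmod3$.
\end{proposition}

\begin{proof}
Let $\ell$ be any prime dividing the order of the non-trivial group
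$(B,+)/(B,+)'$. The normal subgroups of index $\ell$ in $(B,+)$ intersect in a
proper left ideal. Let $M$ be maximal among the proper left ideals containing
this intersection. Then $V=(B,+)/M$ is an irreducible $\F_\ell G$-module via
$\lambda$. By~\eqref{eq:cosets}, $G$ acts transitively on $V$ by affine maps,
with linear parts given by $\lambda$ and with the soluble group $M$ as a point
stabiliser. The kernel $R$ of this action lies in $M$, so $R$ is soluble and
$G/R$ is insoluble. Let $A=K/R$ be a minimal normal subgroup of $G/R$. Its
orbits on $V$ have a common length, which is greater than $1$ and divides
$|V|$.

Suppose that $A$ is abelian. Then it is an $\ell$-group, so its linear parts
fix a non-zero vector, and by irreducibility they fix every vector. Thus $A$
is the group of translations by a non-zero submodule, which must be $V$. Hence
$A$ is transitive and $G/R=A\,(M/R)$ is soluble, a contradiction.

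So $A$ is a direct product of isomorphic non-abelian simple groups. Let $L$ be
one of the factors. As $L\trianglelefteq A$, each $L$-orbit on $V$ has
$\ell$-power length, and the stabilisers are soluble. By
Theorem~\ref{thm:Guralnick}, these orbits all fall under the same case and
have the same length $k$. There is an element $x\in L$ that fixes the same
number $c>0$ of points in each of them:
\begin{itemize}
\item In case (a) the stabilisers are Sylow normalisers for the defining
characteristic, so the orbits are isomorphic. A non-trivial diagonal element
gives $c=2$.
\item In case (b) every involution fixes $c$ points and $c$ lines of the
plane, where $c=3$ for $\PSL_3(2)$ and $c=5$ for $\PSL_3(3)$.
\end{itemize}
Thus $x$ has $c|V|/k$ fixed points in $V$. They form an affine subspace, so
$c$ is a power of $\ell$. This excludes (b), where $\ell=7$ or $13$, and gives
$\ell=2$ in (a). In particular $(B,+)/(B,+)'$ is a $2$-group.

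Finally, $L\simeq\PSL_2(q)$, where $q\geq4$ and $q+1$ is a power of $2$. Write
$q=p^e$ with $p$ prime. Since $q\equiv3\pmod4$, the exponent $e$ is odd. Then
$(q+1)/(p+1)$ is an odd divisor of $q+1$, so $q=p$. As $3$ divides neither $p$
nor $p+1$, we have $p\equiv1\pmod3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
The following obstruction is proved in Section~\ref{sec:obstruction}. Its case
$p=7$ contains the obstruction of~\cite{Damele}.

\begin{proposition}\label{prop:obstruction}
Let $p\equiv1\pmod3$ be a prime, and let $B$ be a skew brace such that $(B,+)$
has normal Sylow $3$- and $p$-subgroups. Then $(B,\cdot)$ has no normal
subgroups $R\leq K$ with $R$ soluble and $K/R\simeq\PSL_2(p)^r$, where
$r\geq1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The hypothesis passes to subbraces and makes $(B,+)$ soluble, so
Proposition~\ref{prop:reduction} applies to a counterexample $B$ of least
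order. Since $(B,+)/(B,+)'$ is a $2$-group, the additive Sylow subgroups for
odd primes are Sylow subgroups of the nilpotent normal subgroup $(B,+)'$. They
are therefore normal in $(B,+)$. The subgroups $R\leq K$ given by
Proposition~\ref{prop:reduction} now contradict
Proposition~\ref{prop:obstruction}.
\end{proof}

\subsection{Consequences}
Supersoluble groups and metabelian groups have nilpotent derived subgroup, so
we recover the following result of~\cite{Damele}.

\begin{corollary}
If $(B,+)$ is supersoluble or metabelian, then $(B,\cdot)$ is soluble.
\end{corollary}

\begin{remark}
It is enough to assume that $(B,+)$ has a nilpotent normal subgroup $F$ with
$(B,+)/F$ nilpotent. This condition also passes to subbraces. In a minimal
counterexample, the abelianisation of the nilpotent group $(B,+)/F$ is a
$2$-group, so $(B,+)/F$ is a $2$-group, and the proof above applies with $F$
in place of $(B,+)'$. The argument of~\cite{Damele} extends in the same way.
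\end{remark}

\section{Real elements and fixed points}\label{sec:lemmas}

\subsection{Real elements}
An element of a group is \emph{real} if it is conjugate to its inverse. It is
known that real elements of odd order lift from quotients;
see~\cite[Lemma~2.2]{GNT}. We include a proof of the case we need.

\begin{lemma}\label{lem:lift}
Let $R\trianglelefteq G$, and let $y$ be a real element of order $3$ in $G/R$.
Then $y=tR$ for some real $3$-element $t$ of $G$.
\end{lemma}

\begin{proof}
Let $D/R=\langle y\rangle$ and $S\in\Syl_3(D)$, and choose $u\in G$ whose image
inverts $y$. By the Frattini argument in $D\langle u\rangle$, we may multiply
$u$ by an element of $D$ so that it normalises $S$. After passing to an odd
power, we may also assume that $u$ is a $2$-element. Neither change affects its
action on $y$. Now $x\mapsto ux^{-1}u^{-1}$ is a permutation of $2$-power order
of the set $\{x\in S:xR=y\}$. This set is a coset of $S\cap R$, so it has odd
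size and contains a fixed point $t$.
\end{proof}

\begin{lemma}\label{lem:square}
Let $t$ be a real $3$-element of $G$, and let $X$ be a finite $\F_pG$-module,
where $p\neq3$. Then $|X:\C_X(t)|$ is a square.
\end{lemma}

\begin{proof}
Over the algebraic closure of $\F_p$, the map $t$ is diagonalisable and
similar to its inverse. As $t$ has odd order, its eigenvalues other than $1$
fall into pairs $\zeta\neq\zeta^{-1}$ of equal multiplicity. Hence $t-1$ has
even rank.
\end{proof}

\subsection{Fixed points on the cosets of a Sylow subgroup}
The next lemma is a routine count for coprime action.

\begin{lemma}\label{lem:count}
Let $p\neq3$ be a prime, and let $1=H_0\leq\dots\leq H_n=H$ be normal subgroups
of a group $H$ such that each factor $H_i/H_{i-1}$ is a $3$-group or a
$p$-group. Let $t\in Q\in\Syl_3(H)$. Then the number of left cosets of $Q$ in
$H$ fixed by $t$ is
\[
 \prod_X|\C_X(t)|,
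\]
where $X$ runs over the factors that are $p$-groups, and $t$ acts on them by
conjugation.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $X=H_1$ and consider
the natural map $H/Q\to H/QX$. The inductive hypothesis for $H/X$ counts the
fixed points of $t$ in the target. If $X$ is a $3$-group, then $X\leq Q$ and
the map is a bijection. If $X$ is a $p$-group, it acts regularly on each fibre.
A fibre over a fixed point of $t$ then has size prime to $3$, so it contains a
fixed point $\omega$. Since $t(x\omega)=(txt^{-1})\omega$ for $x\in X$, this
fibre contains exactly $|\C_X(t)|$ fixed points.
\end{proof}

\section{Proof of the obstruction}\label{sec:obstruction}

We use two standard facts about $\PSL_2(p)$ for a prime $p\equiv1\pmod3$. Its
Sylow $p$-subgroups have order $p$ and are self-centralising. It also contains
a real element of order $3$, namely a diagonal one, which is inverted by an
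antidiagonal element.

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Put $G=(B,\cdot)$ and suppose that $R$ and $K$ exist. Use bars for images in
$G/R$, and write $\overline K=L_1\times\dots\times L_r$ with
$L_i\simeq\PSL_2(p)$. Let $P$ and $Q$ be the Sylow $p$- and $3$-subgroups of
$(B,+)$, and put $H=P+Q$. These three subgroups are characteristic in $(B,+)$,
so they are left ideals. Comparing orders, we see that $Q\in\Syl_3(G)$ and that
$H$ is a Hall $\{3,p\}$-subgroup of $G$.

By Lemma~\ref{lem:lift}, $G$ has a real $3$-element $t$ such that $\overline t$
is an element of order $3$ in $L_1$. After conjugating $t$ and renumbering the
$L_i$, we may assume that $t\in Q$. Let $f$ be the number of left cosets of $Q$
in $(H,\cdot)$ fixed by $t$. We compute $|P|/f$ in two ways.

\medskip\noindent
\emph{The additive count.}
By~\eqref{eq:cosets}, the cosets in question are the distinct sets $x+Q$ with
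$x\in P$. Since $t\in Q$ and $Q$ is normal in $(B,+)$,
\[
 t\cdot(x+Q)=t+\lambda_t(x)+Q=\lambda_t(x)+Q .
\]
So $f$ is the number of fixed points of $\lambda_t$ on $P$. Take a
characteristic series of $(P,+)$ with elementary abelian factors $Y$.
Lemma~\ref{lem:count}, applied to $(P,+)\rtimes\langle\lambda_t\rangle$, gives
\[
 |P|/f=\prod_Y|Y:\C_Y(\lambda_t)| .
\]
Each $Y$ is an $\F_pG$-module via $\lambda$. By Lemma~\ref{lem:square},
\begin{equation}\label{eq:additive}
 |P|/f\ \text{ is a square.}
\end{equation}

\noindent
\emph{The multiplicative count.}
We apply Lemma~\ref{lem:count} to $(H,\cdot)$, using a refinement of the series
\[
 1\leq H\cap R\leq H\cap K\leq H .
\]
This expresses $|P|/f$ as the product of the indices $|X:\C_X(t)|$ over the
factors $X$ that are $p$-groups. We treat the three parts of the series in
turn, recalling that a Hall subgroup meets each normal subgroup in a Hall
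subgroup of the latter.

\smallskip
(i) \emph{Below $H\cap R$.} Choose normal subgroups
$1=R_0\leq\dots\leq R_m=R$ of $G$ with elementary abelian factors, and
intersect them with $H$. The factor $(H\cap R_j)/(H\cap R_{j-1})$ embeds
$H$-equivariantly in $R_j/R_{j-1}$ as its Hall $\{3,p\}$-subgroup. So it is
either a $3$-group (possibly trivial) or the whole of $R_j/R_{j-1}$, the latter
being an $\F_pG$-module. By Lemma~\ref{lem:square}, this part contributes a
square.

\smallskip
(ii) \emph{Between $H\cap R$ and $H\cap K$.} This section is
$\overline H\cap\overline K$, a Hall $\{3,p\}$-subgroup of $\overline K$. Each
$\overline H\cap L_i$ has order $3^ap$ with $3^a\mid p-1$, so it has a normal
Sylow $p$-subgroup $U_i$. Hence $U=U_1\times\dots\times U_r$ is a normal Sylow
$p$-subgroup of $\overline H\cap\overline K$. It is therefore normal in
$\overline H$, and $(\overline H\cap\overline K)/U$ is a $3$-group. The element
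$\overline t\in L_1$ centralises $U_2,\dots,U_r$, but not the self-centralising
subgroup $U_1$ of $L_1$. So this part contributes $|U:\C_U(\overline t)|=p$.

\smallskip
(iii) \emph{Above $H\cap K$.} The group $H$ is soluble by Burnside's
$p^aq^b$-theorem, so we may use a chief series of $H/(H\cap K)$. Since
$t\in H\cap K$, it centralises every factor, and this part contributes $1$.

\smallskip
Thus $|P|/f$ is $p$ times a square, which contradicts~\eqref{eq:additive}.
\end{proof}

\end{document}
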